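\documentclass[prd,aps,onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\cH{{\cal H}}
\def\cS{{\cal S}}
\def\cP{{\cal P}}
\def\cD{{\cal D}}

\begin{document}

\title{Acoustic Freeze-Out and Thermal Fluctuations in Bouncing Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the curvature perturbations produced by a thermal gas in a contracting universe by solving the equations of fluctuating hydrodynamics, without imposing equilibrium at Hubble radius crossing. Sound waves leave equilibrium well inside the Hubble radius. The spectral index therefore depends on how the viscosity scales with temperature, and the accepted conditions for scale-invariance hold only in two special cases. For small viscosity we obtain the index and the amplitude in closed form, both for a subdominant gas in an Ekpyrotic background and for a dominant gas. Normal radiation in a background with $w=7/3$ does give a flat spectrum. At the observed amplitude, however, it exceeds the vacuum spectrum over at most a factor of about $24$ in wavenumber. A dominant gas has a one-parameter family of scale-invariant solutions with no such limit, which includes $w=1/5$ with viscosity proportional to $T^3$. We derive the full tree-level bispectrum of this family. For $w=1/5$ the angle-averaged squeezed limit is $f_{NL}=2$.
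\end{abstract}

\maketitle

\section{Introduction}

Bouncing cosmologies allow a causal origin of structure without inflation, since the scales we observe begin inside the Hubble radius of the contracting phase. Vacuum fluctuations acquire a scale-invariant spectrum if the contraction is matter-dominated \cite{Wands,FB}, although the simplest such models have difficulty in keeping both the tensor modes and the non-Gaussianities small \cite{Quintin,Li}. Contraction does not dilute the matter initially present, so its thermal fluctuations are another possible seed \cite{MP}.

Cai, Xue, Brandenberger and Zhang \cite{CXBZ} classified the cases in which thermal fluctuations are scale-invariant. For a gas of particles with equation of state $w_r$ in a background with equation of state $w$, their spectral index can be written as\footnote{This follows from Eqs.~(28)--(31) of \cite{CXBZ}. For $w<1$ it vanishes at $w_r=(1-w)/4$, which is printed there with the opposite sign.}
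\be \label{old}
(n_s-1)_{\rm match} = \frac{3\,(4w_r-|1-w|)}{1+3w}~.
\ee
Normal radiation then requires $w=7/3$, and thermal initial conditions of this kind have since been used in non-singular models \cite{CEB,Zhu}.

Equation (\ref{old}) rests on a matching prescription: each mode is given its equilibrium variance when it crosses the Hubble radius. Biswas, Brandenberger, Koivisto and Mazumdar \cite{BBKM} extended the prescription to a general equation of state. They left open the non-equilibrium problem of following a mode through the crossing, expecting it to affect only factors of order one. Bulk viscosity has been included in the background with the same prescription \cite{Ling}, and thermal data have also been imposed at a fixed initial time \cite{QB}. Two stochastic calculations are closer to ours. Levy and Turiaci \cite{LT} coupled an Ekpyrotic field dissipatively to radiation, and found the thermal contribution to be subleading. Ghoshal, Mazumdar and Sikorski \cite{GMS} recently studied the diffusive freeze-out of a conserved charge in an expanding universe.

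In this paper we solve the crossing problem for a gas which interacts with the background only through gravity. The energy fluctuations of the gas are sound waves, and a sound wave equilibrates only as fast as viscosity damps it. It therefore freezes out long before it reaches the Hubble radius. If the viscosity scales as $T^m$, we find
\be \label{main}
n_s-1 = \frac{3\,(4w_r-|1-w|)}{1+3w}+\alpha\Big(1-\frac{2}{\beta}\Big)~,
\ee
where
\be \label{ab}
\alpha=\frac{2(1-3w_r)}{1+3w}~,\qquad \beta=1+\frac{4+6w_r(1-m)}{1+3w}~.
\ee
We derive this, together with the amplitude, for a subdominant gas with $w>1$ and for a dominant gas with $w=w_r\le 1/3$. The new term can be of order one. It vanishes only if $w_r=1/3$ or $\beta=2$.

The amplitude shows that the $w=7/3$ scenario cannot cover the scales seen in the microwave background, unless the bounce amplifies the fluctuations by about $10^6$. A dominant gas avoids this obstruction. For it we find all scale-invariant solutions and compute their bispectrum for arbitrary triangles.

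Our tools are known ones. The thermal noise is that of Landau and Lifshitz \cite{LL}, which was applied to warm inflation in \cite{BBMR}. The relaxation equation for sound waves in an expanding fluid is due to Akamatsu, Mazeliauskas and Teaney \cite{AMT}, who also noted that isotropic expansion leaves a conformal fluid in equilibrium. We rederive it in the form we need.

Section II relates the curvature perturbation to the fluctuations of the gas. In Section III we compute the spectra, and in Section IV the non-Gaussianities. Section V summarizes the results and their limits.

\section{Fluctuations in a Contracting Universe}

We consider Einstein gravity with reduced Planck mass $M_p$, and a flat background with constant $w$. In conformal time $\eta<0$,
\be
a\propto|\eta|^q~,\qquad q=\frac{2}{1+3w}~,\qquad \epsilon\equiv-\frac{\dot H}{H^2}=1+\frac1q~.
\ee
A prime denotes $d/d\eta$, $\cH=a'/a$, and $x\equiv k|\eta|$. Variances of Fourier modes are written without the momentum delta function, and $\cP_\zeta=k^3\langle|\zeta|^2\rangle/2\pi^2$. We compute the comoving curvature perturbation $\zeta$ at the end of the contracting phase. We assume that the bounce is short and multiplies $\zeta$ on large scales by a constant, which is one unless stated otherwise.

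The gas has no chemical potential and obeys $p_r=w_r\rho_r$, with $0<w_r<1$. Its sound speed is $c_s=\sqrt{w_r}$, and its entropy density $s$ satisfies $\rho_r+p_r=sT$ and $s\propto T^{1/w_r}$. We will use
\be
\cS\equiv a^3s={\rm const}~,\qquad \Theta\equiv aT\propto|\eta|^{\alpha}~,\qquad u\equiv\frac{\delta\rho_r}{sT}~,
\ee
where $\alpha=q(1-3w_r)$ as in (\ref{ab}).

Suppose first that the background is an Ekpyrotic scalar field $\phi$ \cite{Ekp}, with an exponential potential and $w>1$. The share of the gas in $\rho+p$ is
\be \label{f}
f\equiv\frac{sT}{2\epsilon M_p^2H^2}=f_k\,x^{\sigma}~,\qquad \sigma=\frac{6(w-w_r)}{1+3w}=2-2q+\alpha~.
\ee
Here $f_k\propto k^{-\sigma}$ is the value at $x=1$, and we work to leading order in it.

In the spatially flat gauge, let $1+A$ be the lapse and $b$ the divergence of the shift. Let $\partial_i j$ be the momentum density of the gas, and $\delta p_L$ the perturbation of its stress along ${\bf k}$, including the viscous and random parts. The two constraints and the field equation are
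\bea
2M_p^2HA&=&\dot\phi\,\delta\phi-j~,\\
-2M_p^2H(3HA+b)&=&\dot\phi\,\delta\dot\phi-\dot\phi^2A+V_{,\phi}\delta\phi+\delta\rho_r~,\\
\delta\ddot\phi+3H\delta\dot\phi+\Big(\frac{k^2}{a^2}+V_{,\phi\phi}\Big)\delta\phi&=&\dot\phi\,(\dot A+b)-2V_{,\phi}A~. \label{KG}
\eea
On the background, $\dot\phi^2=2\epsilon M_p^2H^2$, $V_{,\phi}=(\epsilon-3)H\dot\phi$ and $V_{,\phi\phi}=2\epsilon(3-\epsilon)H^2$. With $\zeta=-H\delta\phi/\dot\phi$ and $A_r=-j/(2M_p^2H)$, the constraints give
\be
A=-\epsilon\zeta+A_r~,\qquad b=\epsilon\dot\zeta+(\epsilon-3)HA_r-\frac{\delta\rho_r}{2M_p^2H}~.
\ee
The metric perturbations induced by the gas are of order $f_k u$, so at leading order the gas moves in the unperturbed metric. Its momentum equation, $\partial_t j+3Hj=-\delta p_L$, implies $\dot A_r=(\epsilon-3)HA_r+\delta p_L/(2M_p^2H)$. Inserting these relations into (\ref{KG}), the mass term and all terms in $A_r$ cancel, and we obtain
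\be \label{sourced}
\zeta''+2\cH\zeta'+k^2\zeta=\frac{a^2}{2M_p^2}\,(\delta\rho_r-\delta p_L)~.
\ee
This equation holds on both sides of the Hubble radius.

If instead the gas dominates the background, then once dissipation has become negligible we have the perfect fluid equations \cite{MFB}
\be \label{fluid}
\zeta''+2\cH\zeta'+c_s^2k^2\zeta=0~,\qquad \zeta'=-c_s^2\cH u~,
\ee
with $u$ evaluated on comoving slices.

\section{Thermal Fluctuations}

\subsection{Freeze-Out of Sound Waves}

The gravity of the gas can be neglected on all scales if the gas is subdominant, and for $x\gg1$ if it dominates. Energy and momentum conservation then read
\be \label{cons}
u'+\theta=0~,\qquad (\Theta\theta)'=k^2\Theta\,\frac{\delta p_L}{sT}~,
\ee
where $\theta$ is the divergence of the velocity. The stress is
\be
\delta p_L=c_s^2\,\delta\rho_r-\xi\,\theta/a+\pi~,\qquad \xi\equiv\tfrac43\xi_s+\xi_b~.
\ee
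The shear and bulk viscosities $\xi_s$ and $\xi_b$ scale as $T^m$. The random stress $\pi$ is white noise of strength $2T\xi$ per unit proper four-volume \cite{LL}. Combining these equations gives
\be \label{langevin}
u''+\Big(\frac{\Theta'}{\Theta}+k^2D\Big)u'+c_s^2k^2u=k^2\sqrt{\frac{2D}{\cS}}\;{\cal N}~,\qquad
D\equiv\frac{\xi}{a\,sT}\propto|\eta|^{\beta-1}~,
\ee
where $\langle{\cal N}(\eta){\cal N}^*(\tilde\eta)\rangle=\delta(\eta-\tilde\eta)$ and $\beta$ is given in (\ref{ab}).

The quantity $D|\cH|$ is essentially the ratio of the mean free path to the Hubble radius, and local equilibrium requires it to be small. We have accordingly dropped the viscous heating of the background, and the dissipative terms in (\ref{cons}) which carry a further factor of $\cH$.

The damping which a mode has still to undergo after the time $\eta$ is
\be \label{y}
y\equiv k^2\int_\eta^0D\,d\tilde\eta=\Big(\frac{x}{x_d}\Big)^{\beta}~,\qquad x_d\propto k^{1-2/\beta}~.
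\ee
This defines the freeze-out point $x_d$. We assume $\beta>0$, so that the mode is strongly damped in the past and forgets its initial state, and also $\alpha+\beta>0$. Since
\be \label{Kn}
D|\cH|=q\beta\,x^{\beta-2}x_d^{-\beta}~,
\ee
local equilibrium at $x=1$ implies $x_d\gg1$. All our spectra are the leading terms in this limit.

Let ${\cal E}=\langle|u'|^2\rangle+c_s^2k^2\langle|u|^2\rangle$. From (\ref{langevin}),
\be
{\cal E}'=-2\Big(\frac{\Theta'}{\Theta}+k^2D\Big)\langle|u'|^2\rangle+\frac{2k^4D}{\cS}~.
\ee
Around freeze-out both friction terms are smaller than $k$ by a factor of order $1/x_d$. We may therefore average over an oscillation, which sets $\langle|u'|^2\rangle={\cal E}/2$. In terms of the comoving temperature of the mode, $\Theta_k\equiv\cS\Theta{\cal E}/2k^2$, this gives
\be \label{relax}
\Theta_k'=-k^2D\,(\Theta_k-\Theta)~,\qquad \langle|u|^2\rangle=\frac{1}{c_s^2\cS}\,\frac{\Theta_k}{\Theta}~.
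\ee
For $\Theta_k=\Theta$ we recover the equilibrium variance $\langle|\delta\rho_r|^2\rangle=a^{-3}T^2\,d\rho_r/dT$ used in \cite{CXBZ,BBKM}.

Now $\Theta=\Theta_d\,y^{\alpha/\beta}$, where $\Theta_d$ is the value at $x_d$. The solution of (\ref{relax}) is thus
\be \label{frozen}
\Theta_k=\Theta_d\int_y^\infty d\tilde y\;e^{y-\tilde y}\,\tilde y^{\alpha/\beta}\;\longrightarrow\;\Gamma\Big(1+\frac{\alpha}{\beta}\Big)\Theta_d\qquad(y\to0)~.
\ee
In the range $1\ll x\ll x_d$ the mode is a free sound wave. Its phase is random, since the noise has acted over many periods, and its variance is
\be \label{W}
\langle|u|^2\rangle=\frac{W_k}{c_s^2\cS}\,x^{-\alpha}~,\qquad
W_k\equiv\Gamma\Big(1+\frac{\alpha}{\beta}\Big)\,x_d^{\alpha}\;\propto\;k^{\alpha(1-2/\beta)}~.
\ee
The relative errors are of order $1/x$, $(x/x_d)^\beta$ and $(x/x_d)^{\alpha+\beta}$. All three can be made small together when $x_d$ is large.

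The matching prescription amounts to setting $W_k=1$. This is correct for $w_r=1/3$, where $\Theta$ is constant and the equilibrium state solves (\ref{langevin}) exactly for any $D(\eta)$. For $\beta=2$ it gives the right index but misses the factor $x_d^\alpha$ in the amplitude. In all other cases $W_k$ changes the index.

\subsection{A Subdominant Gas in an Ekpyrotic Background}

In terms of $x$, Eq.~(\ref{sourced}) is
\be \label{sx}
\zeta_{xx}+\frac{2q}{x}\zeta_x+\zeta=q(1+q)f_k\,x^{\alpha-2q}\,Q~,\qquad Q\equiv\frac{\delta\rho_r-\delta p_L}{sT}~.
\ee
The free oscillations of $\phi$ are independent of the noise, and we add their spectrum separately below. One homogeneous solution is $g=x^\nu J_\nu(x)$, with $\nu=\frac12-q>0$. It obeys $x^{2q}g_x\to2^{1-\nu}/\Gamma(\nu)$ as $x\to0$. Multiplying (\ref{sx}) by $x^{2q}g$ and integrating, we find that the sourced part of $\zeta$ tends to the constant
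\be \label{green}
\zeta=2^{\nu-1}\Gamma(\nu)\,q(1+q)\,f_k\int_0^\infty dx\;x^{\alpha}g\,Q~.
\ee

We first show that this integral may be evaluated on the free sound wave. By (\ref{cons}), $Q=u+x^{-\alpha}(x^\alpha u_x)_x$ whatever the stress is. Using the equation for $g$,
\be
x^\alpha g\,Q=(\alpha-2q)\,x^{\alpha-1}g_x\,u+\partial_x\big[x^\alpha(g\,u_x-g_x\,u)\big]~.
\ee
At large $x$, both $g$ and $g_x$ are of order $x^{-q}$. In units of $\cS^{-1/2}$, the r.m.s.\ values of $u$ and $u_x$ are of order $(x_d/x)^{\alpha/2}$ for $x<x_d$, and of order one for $x>x_d$. Since $\alpha<q$, the first term is absolutely integrable and the bracket vanishes at infinity. For $1\ll x_1\ll x_d$, the region $x>x_1$ therefore contributes a fraction of order $x_1^{\alpha/2-q}\ll1$ of the integral. This holds for the true solution and for the free wave alike.

At $x<1$, one Hubble time of noise adds a variance of at most order $D|\cH|/\cS$, which enters $\langle|\zeta|^2\rangle$ with weight $f^2$. By (\ref{f}) and (\ref{Kn}), the total is a relative correction of order $x_d^{-\alpha-\beta}$, provided that $2\sigma+\beta>2$. We assume this inequality, and verify below that every scale-invariant solution satisfies it.

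For the free wave, $Q=(1-w_r)u$ and
\be
u=x^\mu\big[C_1H^{(1)}_\mu(c_sx)+C_2H^{(2)}_\mu(c_sx)\big]~,\qquad \mu=\frac{1-\alpha}{2}~.
\ee
The random phase means that $C_1$ and $C_2$ are uncorrelated. Comparing with (\ref{W}) at large $x$ gives
\be
\langle|C_1|^2\rangle+\langle|C_2|^2\rangle=\frac{\pi W_k}{2c_s\cS}~.
\ee
We now use the integral \cite{Watson}
\be
\int_0^\infty dx\;x^{\nu-\mu+1}J_\nu(x)K_\mu(zx)=\frac{2^{\nu-\mu}\,\Gamma(\nu-\mu+1)}{z^{\mu}\,(1+z^2)^{\nu-\mu+1}}~,
\ee
valid for ${\rm Re}\,z>0$ and $\nu+1>|\mu|$. In our case $\nu<\mu<1$ and $c_s<1$, so the integral still converges at $z=\mp ic_s$, where $K_\mu$ becomes a Hankel function. Noting that $\alpha+\mu=1-\mu$ and $\nu-\mu+1=\sigma/2$, we get
\be
\Big|\int_0^\infty dx\;x^{\alpha+\mu}g\,H_\mu^{(1,2)}(c_sx)\Big|=\frac{2^{\sigma/2}\,\Gamma(\sigma/2)}{\pi\,c_s^{\mu}\,(1-w_r)^{\sigma/2}}~.
\ee
Inserting this into (\ref{green}) yields the spectrum
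\be \label{Psub}
\cP_\zeta=\frac{2^{2\nu+\sigma-4}}{\pi^3}\Big[q(1+q)\,\Gamma(\nu)\,\Gamma\Big(\frac\sigma2\Big)\Big]^2\,
\frac{(1-w_r)^{2-\sigma}}{c_s^{2-\alpha}}\;W_k\,f_k^2\,\frac{k^3}{\cS}~.
\ee
Its index is $n_s-1=3-2\sigma+\alpha(1-2/\beta)$, which is (\ref{main}) for $w>1$.

Every scale-invariant solution has $\sigma>1$. For $w_r\le1/3$ this follows from (\ref{f}) and $w>1$. For $w_r>1/3$ we have $-1<\alpha<0$, and $n_s=1$ gives $2\sigma>3+\alpha>2$. This verifies the inequality assumed above.

It also shows that $f_k$ falls faster than $1/k$. A flat spectrum is maintained only because the fluctuations of the gas at crossing grow faster than $k$. Since we need $f_k<1$ at one end and linear fluctuations at the other, the flat part always has a finite width.

\subsection{Normal Radiation}

For $w_r=1/3$ we have $W_k=1$, and scale-invariance requires $w=7/3$, in agreement with \cite{CXBZ}. Then $q=\nu=1/4$ and $\sigma=3/2$. Using $\Gamma(\frac14)\Gamma(\frac34)=\sqrt2\,\pi$ and $s=2\pi^2g_*T^3/45$, Eq.~(\ref{Psub}) becomes
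\be \label{Prad}
\cP_\zeta=\frac{25\sqrt6}{512\,\pi}\,f_k^2\,\frac{k^3}{\cS}=\frac{\sqrt6\,\pi}{720}\,\frac{g_*T^5}{M_p^4|H|}~.
\ee
The last expression is constant in time and independent of the viscosity.

The vacuum fluctuations of $\phi$ must be added to this. The positive frequency solution of (\ref{sourced}) has $|\zeta|^2=\pi|\eta|\,|H^{(1)}_\nu(x)|^2/(8\epsilon a^2M_p^2)$, which gives
\be
\cP_{\rm vac}=\frac{\sqrt2\;\Gamma^2(1/4)}{80\,\pi^3}\Big(\frac{k}{a_kM_p}\Big)^2~,
\ee
where $a_k$ is the scale factor at $x=1$. At that time $k/a_k=4|H|$, so the definition of $f$ implies
\be
\Big(\frac{k}{a_kM_p}\Big)^2=\frac58\,f_k\Big(\frac{2\pi^2g_*}{45}\Big)^{1/3}\Big(\frac{k^3}{\cS}\Big)^{4/3}~.
\ee
Eliminating $k^3/\cS$ by means of (\ref{Prad}), we find
\be
\frac{\cP_{\rm vac}}{\cP_\zeta}=0.278\,(g_*\cP_\zeta)^{1/3}f_k^{-5/3}~.
\ee

For the observed value $\cP_\zeta=2.1\times10^{-9}$ \cite{Planck}, the thermal part dominates only if $f_k>8.5\times10^{-3}g_*^{1/5}$. We also need $f_k<1$, since longer modes leave the Hubble radius while radiation dominates and $w$ is not $7/3$. As $f_k\propto k^{-3/2}$, the flat part of the spectrum is confined to
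\be \label{window}
\frac{k_{\rm max}}{k_{\rm min}}\;\lesssim\;24\,g_*^{-2/15}~.
\ee
The microwave background alone requires a ratio of about $10^3$. The bound does not involve the energy scale of the bounce or the entropy produced in it. If the bounce multiplies $\zeta$ by ${\cal T}$, the right-hand side grows only by ${\cal T}^{4/15}$. Thus this scenario is excluded as the origin of the observed spectrum unless ${\cal T}\gtrsim10^6$.

\subsection{A Dominant Gas}

We now take $w=w_r\le1/3$, so that $\alpha=2q-2\ge0$. For $1\ll x\ll x_d$, the second equation of (\ref{fluid}) converts (\ref{W}) into
\be
\langle|\zeta|^2\rangle=\frac{q^2W_k}{\cS}\,x^{-2-\alpha}~.
\ee
The first equation has the solutions $x^{-\gamma}H^{(1,2)}_\gamma(c_sx)$, with $\gamma=(1+\alpha)/2$. Their squared modulus is $(2/\pi c_s)\,x^{-2-\alpha}$ at large $x$, and $\pi^{-2}\Gamma^2(\gamma)(2/c_s)^{1+\alpha}x^{-2-2\alpha}$ at small $x$. Their coefficients are again uncorrelated. On super-Hubble scales we therefore have
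\be \label{Pdom}
\cP_\zeta=\frac{q^2}{2\pi^3}\,\Gamma^2\Big(\frac{1+\alpha}{2}\Big)\Big(\frac{2}{c_s}\Big)^{\alpha}\,W_k\,\frac{k^3}{\cS}\;x^{-2-2\alpha}~.
\ee

Noise which acts at $x<1$ misses part of this growth and enters with weight $x^{2+2\alpha}$. By (\ref{Kn}), it is again a correction of order $x_d^{-\alpha-\beta}$. Viscosity changes the growth rate by a fraction of order $D|\cH|$. We require the accumulated effect, $\int D\cH^2d\eta$, to remain small until the end of the contraction.

The index of (\ref{Pdom}) is
\be \label{ndom}
n_s-1=1-\alpha-\frac{2\alpha}{\beta}~,
\ee
which is (\ref{main}) for $w=w_r$. It vanishes when $\beta=2\alpha/(1-\alpha)$. Since $\beta>0$, the scale-invariant solutions are
\be \label{family}
m=\frac{3\,(13w^2+4w-1)}{2w\,(9w-1)}~,\qquad \frac19<w<\frac13~.
\ee

The matching formula (\ref{old}) would instead select $w=1/5$ for every $m$. To see the size of the difference, take a constant ratio $\xi/s$, so that $m=1/w$. Then $w=1/5$ gives $n_s=-1/2$, and scale-invariance occurs at $w=(3+4\sqrt3)/39\simeq0.255$.

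Another natural choice is $m=3$. This is the kinetic theory scaling for relativistic particles whose cross sections fall as $T^{-2}$. In this case $\beta=1+2\alpha$ and
\be
n_s-1=\frac{9\,(5w-1)(1-w)}{(1+3w)(5-9w)}~.
\ee
The measured value $n_s=0.965$ \cite{Planck} corresponds to $w=0.195$. At $w=1/5$, i.e.\ for $\rho\propto T^6$, we have $\beta=2$. The freeze-out point is then the same for all modes, and
\be \label{P15}
\cP_\zeta=0.037\,\sqrt{x_d}\;\frac{|H|^3}{s}~,\qquad x_d^2=\frac{5\,sT}{2\,\xi|H|}={\rm const}~.
\ee
The observed amplitude fixes the entropy in a Hubble volume at the end of the contraction to be $s/|H|^3\simeq2\times10^7\sqrt{x_d}$.

There is no analog of (\ref{window}) here, because no decreasing fraction $f_k$ has to be compensated. Moreover, the occupation number $\Theta_k/c_sk$ grows towards long wavelengths. If it is large for the last mode to leave the Hubble radius, vacuum fluctuations are negligible for all the others. The width of the spectrum (\ref{P15}) is limited only by the duration of the phase.

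\subsection{Vector and Tensor Modes}

Thermal noise also excites vorticity, as was recently studied for warm inflation \cite{BBQR}, and vector modes grow during contraction \cite{BB}. For a transverse velocity $v$, the counterpart of (\ref{langevin}) is
\be
(\Theta v)'+k^2D_s\,\Theta v=k\,\Theta\sqrt{2D_s/\cS}\;{\cal N}~,\qquad D_s\equiv\frac{\xi_s}{a\,sT}~.
\ee
The variance of $\Theta v$ relaxes to $\Theta^2/\cS$ at the rate $2k^2D_s$. Repeating the step (\ref{frozen}) gives, after freeze-out,
\be
\langle|v|^2\rangle=\frac1\cS\,\Gamma\Big(1+\frac{2\alpha}{\beta}\Big)\Big(\frac{D}{2D_s}\Big)^{2\alpha/\beta}\Big(\frac{x_d}{x}\Big)^{2\alpha}~.
\ee
For a dominant gas, the momentum constraint shows that each polarization contributes $8\epsilon^2q^2\langle|v|^2\rangle/x^2$ to the square of the traceless extrinsic curvature, in units of $H^2$. The growing scalar mode contributes $\frac23\epsilon^2\langle|u|^2\rangle$. The two grow at the same rate, and the ratio $R$ of vector to scalar power is proportional to $x_d^\alpha$. Within the family (\ref{family}), $R$ is independent of scale only at $w=1/5$, which favors this solution. There $R=0.53\sqrt{x_d}$ if $\xi_b=0$.

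The remainder of this subsection consists of order of magnitude estimates for that solution. Vector modes decay after the bounce, but their square feeds into $\zeta$. It contributes to $f_{NL}$ at order $R^3\cP_\zeta$, which is small for $x_d\lesssim10^4$.

Gravitons relax towards the temperature of the gas at the rate $2a\xi_s/M_p^2=4\epsilon\cH^2D_s$ \cite{GW}. If none are present initially, they reach the comoving temperature $\Theta_h=\int4\epsilon\cH^2D_s\Theta\,d\eta$. The tensor-to-scalar ratio is then $r=16\epsilon\,c_s^\alpha\,\Theta_h/\Theta_k$. The integral is dominated by the time $kD\sim1$ at which hydrodynamics first applies. Cutting it off there gives
\be
r\sim5\times10^2\;x_d^{-3/2}~,
\ee
with a coefficient which depends on the microphysics. These estimates suggest that $x_d\sim10^3$--$10^4$ satisfies the bound $r<0.036$ \cite{BK} while keeping the vector contribution to $f_{NL}$ small.

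\section{Non-Gaussianities}

For normal radiation, the estimator of \cite{CXBZ} is $f_{NL}\sim M_p^2H^2/\rho_r\sim1/f_k$. It does decrease towards long wavelengths. However, the spectrum is flat only where $f_k<1$, so the estimator is nowhere parametrically small in the range (\ref{window}). Since that range is too narrow in any case, we turn to the dominant gas.

There $\zeta$ grows as $a^{-\lambda}$ outside the Hubble radius, with
\be
\lambda\equiv3-\epsilon=\tfrac32(1-w)~.
\ee
A three-point function present at crossing grows as $a^{-3\lambda}$. The one generated by the subsequent non-linear evolution grows as $a^{-4\lambda}$ and dominates at late times, as in the matter bounce \cite{CXBZ2}. We thus need only the classical growing mode of a perfect fluid to second order. First order vector and tensor modes are uncorrelated with the scalar mode and do not contribute at tree level.

On comoving slices we write
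\be
ds^2=-N^2dt^2+a^2e^{2\zeta}\,(d{\bf x}+H{\bf B}\,dt)^2~,\qquad \rho=\bar\rho\,e^{(1+w)u}~.
\ee
The Euler equation gives $N=e^{-wu}$. Let $\cD=\partial/\partial\ln a-B_i\partial_i$, and let $\Sigma_{ij}$ be the symmetric traceless part of $\partial_iB_j$. The continuity equation, the Hamiltonian constraint and the momentum constraint are
\bea
\cD(u+3\zeta)&=&\partial_iB_i~, \label{e1}\\
\tfrac23\,(3-\cD u)^2-\Sigma_{ij}\Sigma_{ij}&=&6\,e^{2\lambda u/3}~, \label{e2}\\
\tfrac23\,\partial_i\big[e^{wu}(3-\cD u)\big]&=&-e^{-3\zeta}\,\partial_j\big(e^{3\zeta+wu}\,\Sigma_{ij}\big)~. \label{e3}
\eea
We have dropped the spatial curvature in (\ref{e2}), which is suppressed by $x^2$.

At first order the growing solution is $u_1\propto a^{-\lambda}$, with
\be
\zeta_1=\frac{w}{\lambda}\,u_1~,\qquad B_{1i}=-\epsilon\,\partial_i\nabla^{-2}u_1~.
\ee
Hence $\Sigma_{ij}=-\epsilon\,t_{ij}$, where $t_{ij}\equiv(\partial_i\partial_j\nabla^{-2}-\frac13\delta_{ij})u_1$.

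The second order terms scale as $a^{-2\lambda}$. They are built from $u_1^2$ and
\be
Y=\partial_iu_1\,\partial_i\nabla^{-2}u_1~,\qquad Z=t_{ij}t_{ij}~,\qquad U=\nabla^{-2}\partial_i(t_{ij}\partial_ju_1)~.
\ee
The second order part of $-\cD u$ is $E\equiv2\lambda u_2-\epsilon Y$. From $\partial_jt_{ij}=\frac23\partial_iu_1$ we also have $\nabla^{-2}\partial_i\partial_j(u_1t_{ij})=U+\frac13u_1^2$. Equations (\ref{e1}), (\ref{e2}) and the divergence of (\ref{e3}) then become
\bea
\partial_iB_{2i}&=&-E-6\lambda\zeta_2+\frac{3\epsilon w}{\lambda}\,Y~,\\
4\lambda u_2&=&\tfrac23\lambda^2u_1^2+4\epsilon Y+\epsilon^2Z~,\\
\partial_iB_{2i}&=&-E-3wu_2-\tfrac12\lambda w\,u_1^2+\frac{3\epsilon w(\lambda+3)}{2\lambda}\,U~.
\eea
Eliminating $B_2$ and $u_2$, we find
\be
\zeta_2=\frac{w}{6\lambda^2}\Big[\lambda^2u_1^2+6\epsilon Y+\tfrac34\epsilon^2Z-\tfrac32\epsilon(\lambda+3)\,U\Big]~.
\ee

In Fourier space, $\zeta_2$ is the convolution of $\zeta_1({\bf k}_1)\zeta_1({\bf k}_2)$ with the kernel
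\be \label{F}
F_{12}=\frac{1}{6w}\Big[\lambda^2+6\epsilon\,Y_{12}+\tfrac34\epsilon^2Z_{12}-\tfrac32\epsilon(\lambda+3)\,U_{12}\Big]~.
\ee
With $c=\hat{\bf k}_1\cdot\hat{\bf k}_2$ and $k_3=|{\bf k}_1+{\bf k}_2|$,
\be
Y_{12}=\frac c2\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)~,\quad Z_{12}=c^2-\frac13~,\quad
U_{12}=\frac{2k_1k_2\,c+(k_1^2+k_2^2)\,c^2}{2k_3^2}-\frac16~.
\ee
The bispectrum is $2F_{12}P_1P_2$ plus two permutations, where $P_i=\langle|\zeta(k_i)|^2\rangle$. For a scale-invariant spectrum, the non-Gaussianity parameter of an arbitrary triangle is therefore
\be \label{fNL}
f_{NL}=\frac53\;\frac{F_{12}\,k_3^3+F_{23}\,k_1^3+F_{31}\,k_2^3}{k_1^3+k_2^3+k_3^3}~.
\ee

For an equilateral triangle, $(Y_{12},Z_{12},U_{12})=(-\frac12,-\frac1{12},-\frac5{12})$, and
\be
f_{NL}^{\rm eq}=\frac{5\,(13-46w+5w^2)}{128\,w}~.
\ee
In the squeezed limit $k_1\to0$, the kernel $F_{23}$ stays finite and $U_{12}\to\frac12Z_{12}$. The poles of $Y_{12}$ and $Y_{31}$ cancel in (\ref{fNL}), leaving the weighted mean $\frac34Z_{12}$. This gives
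\be \label{sq}
f_{NL}^{\rm sq}=\frac{5}{8w}\Big[(1-w)^2+(1+w)^2\,\frac{3c^2-1}{2}\Big]~.
\ee

We can check the calculation in two ways. First, a long mode changes the local scale factor by $e^{-u/3}$, and hence the short scale power by $\delta\ln P=2\lambda u/3=2\lambda^2\zeta/3w$. Equating this to $\frac{12}{5}f_{NL}\zeta$ reproduces the isotropic term of (\ref{sq}).

Second, the same steps apply to a canonical scalar field with a pressureless background. There $N=e^{-u}$, the combination $3-\cD u$ is replaced by $\frac32(1+e^{-2u})-\cD u=3+3\cD\zeta-\partial_iB_i$, and the right-hand side of (\ref{e2}) is $3+3e^{-2u}$. One finds $F_{12}=-\frac98+\frac32Y_{12}+\frac9{32}Z_{12}-\frac{27}{16}U_{12}$ and $f_{NL}^{\rm eq}=-255/128$. This agrees with the in-in result, Eq.~(4.19) of \cite{Li}, at unit sound speed.\footnote{The term of order $c_s^{-2}$ in that reference differs from our limit $w\to0$. The equilateral values agree if one uses there $\partial^2\chi=a^2\epsilon\dot\zeta/c_s^2$ for the shift, and $9/16$ in place of $9/2$ in Eq.~(4.18). The latter is the value given by the classical solution for the $\dot\zeta^3$ vertex.}

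For $w=1/5$ we obtain
\be
f_{NL}^{\rm eq}=\frac{25}{32}~,\qquad f_{NL}^{\rm sq}=2+\frac94\,(3c^2-1)~.
\ee
These values do not depend on the scale, the temperature or the viscosity, and they carry no Poisson suppression. The angular average of the squeezed limit lies within the measured range $f_{NL}^{\rm local}=-0.9\pm5.1$ \cite{PlanckNG}.

\section{Conclusions}

We have followed the thermal fluctuations of a gas in a contracting universe from equilibrium, through freeze-out, to super-Hubble scales. The spectra are (\ref{Psub}) for a subdominant gas in an Ekpyrotic background and (\ref{Pdom}) for a dominant gas. Their index (\ref{main}) depends on the viscosity as well as on the equations of state. Matching at the Hubble radius gives the right index only for $w_r=1/3$, or when the mean free path is a fixed fraction of the Hubble radius.

For normal radiation the condition $w=7/3$ survives, but the flat part of the spectrum is too narrow to describe the data. A dominant gas is scale-invariant along the curve (\ref{family}). The solution with $\rho\propto T^6$ and $\xi\propto T^3$ is flat over an unrestricted range of scales, and a slightly softer equation of state gives the observed red tilt. Its bispectrum is of order one, with a positive squeezed monopole and a larger quadrupole.

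Several questions remain open. We have taken the equation of state and the viscosity as given, and have not constructed a microscopic model which maintains these power laws for long enough. Like other contracting phases with $w<1$, the dominant gas requires a small initial anisotropy. Our value of $r$ is only an estimate, and a specific bounce may add to the bispectrum. Finally, the holographic and string gases of \cite{CXBZ} are not extensive, so our local hydrodynamic treatment does not apply to them.

\end{document}
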